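\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\overline{\mathcal{M}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\gen}{\mathsf{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Area}{\operatorname{Area}}
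\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Enumerative (0,2) mirror symmetry]{Enumerative (0,2) mirror symmetry on pluriclosed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove mirror theorems for holomorphic curves on compact non-K\"ahler manifolds, in every dimension. For any two pluriclosed manifolds related by T-duality along a circle, we show that the equivariant genus zero Gromov--Witten invariants agree. Assume further that there is an invariant Bismut-parallel holomorphic vector field, as happens for all non-K\"ahler solutions of the Killing spinor equations with closed divergence and pure spinor. We then prove the genus one identity of Bershadsky--Cecotti--Ooguri--Vafa: the count of elliptic curves on one manifold equals the analytic torsion of the other, up to an explicit area factor.
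\end{abstract}

\maketitle

\setlength{\parskip}{5pt}
\setlength{\parindent}{0pt}

\section{Introduction}

Mirror symmetry owes its place in geometry to two enumerative predictions. The first counts the rational curves on the quintic threefold \cite{COGP}. The second, due to Bershadsky, Cecotti, Ooguri and Vafa \cite{BCOV}, equates the generating series of genus one curves on a Calabi--Yau manifold with an analytic torsion of its mirror, and is known for several families \cite{Zinger,FLY,EFM,AJE}. Both concern K\"ahler manifolds. The targets of $(0,2)$ models may carry a three-form flux, and then they are typically non-K\"ahler. When there is no gauge bundle, such a target is a complex manifold $X$ with a \emph{pluriclosed} hermitian form $\omega$, and the flux is its torsion:
$$
H=-d^c\omega, \qquad dH=0.
$$

The first $(0,2)$ mirror pairs on compact non-K\"ahler manifolds were found by \'Alvarez-C\'onsul, De Arriba de La Hera and Garcia-Fernandez \cite{AAG}. They are Hopf surfaces, endowed with solutions of the Killing spinor equations and related by T-duality along a circle. In these examples, T-duality induces the mirror involution on an $N=2$ structure in the chiral de Rham complex, identifies the equivariant half-twisted models, and trades the complex structure for the Aeppli class of the metric. The motivation offered in \cite{AAG} is that $(0,2)$ mirror symmetry should give access to chiral rings, as ordinary mirror symmetry gave access to the curves on the quintic.

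The chiral de Rham complex is a local object, however, and it does not detect compact curves. This leaves a basic question open: what does $(0,2)$ mirror symmetry say about holomorphic curves? It is not clear at first how to count them. There is no symplectic form, and the homology class of a curve does not control its area. Indeed, a primary Hopf surface has $H_2(X,\Z)=0$ and is never free of curves. What saves the situation is an observation of Ivashkovich and Verbitsky \cite{Iva,Ver}: on a pluriclosed manifold the area is constant in connected families of curves. The same holds for the holonomy of a $B$-field $\fb$ with curvature $H$. Curves can therefore be counted with the weights
$$
q(C)=\exp\Big(2\pi i\,\fb(C)-2\pi\int_C\omega\Big),
$$
which take the place of the Novikov variables.

In the present work we answer the question for these counts. Let $X$ be a compact pluriclosed manifold with a free circle action by holomorphic isometries, and let $\hat X$ be its T-dual. The two manifolds have the same quotient $Y$ by the circle, but they may differ in topology. Our first main result, Theorem \ref{th:genus0}, identifies their moduli spaces of rational curves modulo the circle, together with the areas and the virtual classes. In particular, it identifies the equivariant quantum products on $H^*(Y)$:
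\begin{equation}\label{eq:introQH}
QH^*_{S^1}(X)\cong QH^*_{S^1}(\hat X).
\end{equation}
This is a counterpart, at the level of instantons, of the isomorphism of equivariant half-twisted models in \cite[Theorem 4.21]{AAG}.

In genus one, T-duality exchanges the count of curves with an invariant of a different kind. Assume that $X$ has an invariant holomorphic vector field which is parallel for the Bismut connection. This is automatic for the compact non-K\"ahler solutions of the Killing spinor equations considered in \cite[Proposition 4.6]{AAG}, in any dimension (see Remark \ref{rem:killing}). Our second main result, Theorem \ref{th:genus1}, is the identity
\begin{equation}\label{eq:introBCOV}
\fa(X)\,\big|e^{-F_1(X)}\big|^4=\frac{\cT(\hat X)}{\fa(\hat X)}.
\end{equation}
Here $F_1$ is the genus one Gromov--Witten potential, which we show to converge, $\cT$ is the BCOV torsion of the Dolbeault complexes, and $\fa$ is an explicit product of areas. Both sides are computed in closed form as products of Dedekind eta functions. The vector field defines a foliation by complex curves, and we only assume that it exists: its leaves need not be compact. We also show that the invariants without insertions vanish in all other genera. Hence, for solutions in complex dimension three, we obtain the counts of non-constant curves in every genus.

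To our knowledge, \eqref{eq:introQH} and \eqref{eq:introBCOV} are the first enumerative mirror theorems for non-K\"ahler manifolds with flux. They build on several earlier ideas. For an elliptic curve, \eqref{eq:introBCOV} is classical \cite{BCOV,Dij}, and it underlies the threshold corrections computed by physicists for tori \cite{DKL} and for torus bundles with flux \cite{AIS}. Savelyev \cite{Sav1,Sav2} counts curves in compact open subsets of moduli spaces for non-symplectic targets, and relates elliptic curves in the product of a contact manifold with a circle to closed Reeb orbits; see also \cite{IP} for symplectic mapping tori. The presentation of T-dual spaces as two quotients of a single one goes back to Ro\v cek and Verlinde \cite{RV} (cf. \cite[Section 6]{CaGu}), and our holomorphic version resembles the CR twist of \cite{AC}. A homological mirror theorem for elliptic Hopf surfaces is due to Ward \cite{Ward}. We do not treat non-trivial gauge bundles, nor the equivalence of categories of vertex algebra modules proposed in \cite{AAG}.

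\subsection*{Outline of the paper}

In Section \ref{sec:curves} we set up the counting of curves, and state the properties of virtual classes that we take from the literature. Section \ref{sec:Tdual} is devoted to genus zero. The key step is Proposition \ref{prop:corr}, where we construct a complex manifold which is a holomorphic $\C^*$-bundle over both $X$ and $\hat X$, and on which the two hermitian forms have the same Aeppli class. In Section \ref{sec:genus1} we express $F_1$ and $\cT$ as Euler integrals over the space of compact leaves of the foliation (Theorems \ref{th:A} and \ref{th:B}). For the torsion we use the index theory of transversally elliptic operators. We then show that T-duality turns the weight of a compact leaf into the modulus of a dual leaf, which proves \eqref{eq:introBCOV}. Section \ref{sec:examples} contains examples, including the Hopf surfaces of \cite{AAG} and mirror threefolds with different fundamental groups.

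\section{Counting curves on pluriclosed manifolds}\label{sec:curves}

\subsection{Areas and $B$-fields}

Let $X$ be a compact connected complex manifold of dimension $n$, with complex structure $J$, hermitian metric $g$ and hermitian form $\omega=g(J\cdot,\cdot)$. We write $u^\flat=g(u,\cdot)$. With $d^c=i(\dbar-\partial)$, we set
$$
H=-d^c\omega=d\omega(J\cdot,J\cdot,J\cdot), \qquad \nabla^+=\nabla+\tfrac12 g^{-1}H,
$$
where $\nabla$ is the Levi-Civita connection. The \emph{Bismut connection} $\nabla^+$ preserves $g$ and $J$. Unless we say otherwise, the metric is pluriclosed, that is, $dH=0$.

\begin{definition}
A \emph{$B$-field} on $X$ is a homomorphism $\fb$ from smooth integral $2$-cycles to $\R/\Z$ such that $\fb(\partial c)=\int_cH$ modulo $\Z$ for every $3$-chain $c$.
\end{definition}

This is a differential character \cite{CS}, and one exists if and only if $H$ has integral periods. Let $\cM_{\gen,k}(X)$ be the space of stable maps $f\colon C\to X$ from connected nodal curves of genus $\gen$ with $k$ marked points, in all homology classes, with the Gromov topology. We set
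$$
\Area(f)=\int_Cf^*\omega, \qquad \fb(f)=\fb(f_*[C]), \qquad q(f)=e^{2\pi i(\fb(f)+i\Area(f))}.
$$

\begin{lemma}\label{lem:compact}
The functions $\Area$ and $\fb$ are locally constant on $\cM_{\gen,k}(X)$, and the sublevel sets of $\Area$ are compact.
\end{lemma}

\begin{proof}
The last claim is Gromov's compactness theorem, which holds for any compact hermitian target \cite{Hummel}. Both functions factor through the continuous map $f\mapsto f_*[C]$ to the Barlet space of compact $1$-cycles. They are continuous there, since convergent cycles converge in the flat norm. Over a dense Zariski open subset of each irreducible component of the Barlet space, the cycles are parametrized by a smooth holomorphic family of curves, and integration along the fibres gives
$$
dd^c\Area=0, \qquad d\fb=\pm d^c\Area.
$$
The area is proper and bounded below, so it is constant on each component by the minimum principle \cite{Iva}, \cite[Section 2.3]{Ver}. Hence $\fb$ is constant as well.
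\end{proof}

We record some identities for later use.

\begin{lemma}\label{lem:holfield}
Let $v$ be a real holomorphic vector field on a hermitian manifold. Then $i_vH+dv^\flat$ is of type $(1,1)$, and
\begin{equation}\label{eq:LJv}
L_{Jv}\omega=(i_vH-dv^\flat)^{1,1}.
\end{equation}
If the manifold is compact and pluriclosed, then $\int_Cf^*i_vH=0$ for every holomorphic map $f$ from a compact curve $C$.
\end{lemma}

\begin{proof}
The form $L_{Jv}\omega=i_{Jv}d\omega-dv^\flat$ is of type $(1,1)$ because $Jv$ is holomorphic. On the other hand, $i_vH=(i_{Jv}d\omega)(J\cdot,J\cdot)$ has the same $(1,1)$ part as $i_{Jv}d\omega$, and opposite $(2,0)$ and $(0,2)$ parts. This proves the first two claims. By \eqref{eq:LJv}, the integral is the derivative of $\Area(f)$ along the flow of $Jv$, which vanishes by Lemma \ref{lem:compact}.
\end{proof}

\subsection{Virtual classes}\label{ssec:virtual}

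Consider a smooth fibre bundle over a closed connected oriented manifold $S$, with a smoothly varying complex structure on the fibres. The base may be a point and the fibres may be non-compact. Let $Z$ be a compact open subset of the space of stable maps to the fibres. We allow the first marked point to be constrained to lie on a given section.

To construct a Kuranishi structure on $Z$, one chooses \emph{obstruction data}. These assign to each map $u$ close to $Z$ a finite-dimensional space $\mathcal{E}(u)$ of $(0,1)$-forms along $u$, which spans the cokernel of the linearized Cauchy--Riemann operator. The charts are the spaces of solutions of $\dbar u\in\mathcal{E}(u)$. They are oriented by the orientation of $S$ and the complex structure of the fibres. The resulting virtual class $[Z]^\vir$ is a linear functional on the \v Cech cohomology $\check H^*(Z,\Q)$. We use the following standard properties \cite{FO,FOOO,FOOOc} (cf. \cite{Pardon}).

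\begin{enumerate}
\item[(V1)] The class is independent of the obstruction data, and is additive over disjoint unions.
\item[(V2)] If the fibres $Z_s$ have virtual dimension zero, the value of $[Z]^\vir$ on the pull-back of the orientation class of $S$ is $\deg[Z_s]^\vir$.
\item[(V3)] Suppose that $S$ is a point, all domains are smooth, and $Z$ is an orbifold whose tangent spaces are the spaces of infinitesimal deformations. Then $[Z]^\vir$ is the Euler class of the bundle of obstruction spaces.
\end{enumerate}

These references are written for symplectic targets. The symplectic form is used there to bound the area and so obtain compactness, while the charts depend only on a neighbourhood of $Z$. The construction thus applies to any compact open $Z$, as in \cite{Sav1} and \cite[Section 5]{Sav2}. We will not need equivariant Kuranishi structures.

\begin{lemma}\label{lem:vanishing}
Let a torus act on $X$ by holomorphic isometries, and let $Z\subset\cM_{\gen,0}(X)$ be compact and open, of virtual dimension zero. If some one-parameter subgroup has no fixed point in $Z$, then $\deg[Z]^\vir=0$.
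\end{lemma}

\begin{proof}
The set $Z$ is invariant, since the torus is connected. By compactness, having no fixed point is an open condition on the generator, so we may assume that the subgroup is a circle. Consider the bundle $X\times_{S^1}S^{2m+1}\to\PP^m$ and the compact open set $Z_m=Z\times_{S^1}S^{2m+1}$ of maps to its fibres. Let $c$ be the pull-back to $Z_m$ of the hyperplane class. By (V2), $\deg[Z]^\vir$ is the value of $[Z_m]^\vir$ on $c^m$.

All stabilizers in $Z$ are finite. By the slice theorem, $Z$ is covered by finitely many invariant open sets $U_1,\dots,U_r$, each with an equivariant map to a finite quotient of $S^1$. Then $c$ vanishes rationally on each $U_i\times_{S^1}S^{2m+1}$, so $c^r=0$. It suffices to take $m\geq r$.
\end{proof}

\subsection{The genus one potential}

Fix a $B$-field. By Lemma \ref{lem:compact}, the maps in $\cM_{\gen,0}(X)$ with a given weight $q$ and virtual dimension zero form a compact open set. For $0<|q|<1$ we denote the degree of its virtual class by $N_\gen(q)\in\Q$. For each $\gen$ and $\epsilon>0$, only finitely many weights with $|q|\geq\epsilon$ occur.

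\begin{definition}\label{def:F1}
The \emph{genus one potential} of $X$ is the series
$$
F_1(X)=\frac{\pi}{12}\int_Xc_{n-1}(X)\wedge\omega+\sum_{0<|q|<1}N_1(q)\,q.
$$
\end{definition}

The first term is the usual contribution of the constant maps \cite{BCOV}. In it, $c_{n-1}(X)$ is the Chern form of the Chern connection of any hermitian metric on $TX$. This form is well defined up to $dd^c$-exact terms \cite{BC}, so the integral pairs a Bott--Chern class with the Aeppli class of $\omega$. It may be non-zero even if $c_{n-1}(X)$ is exact.

\begin{remark}
In contrast with the K\"ahler case, the area of a curve can become infinite under a deformation of the complex structure \cite{DT}. We do not claim or use any deformation invariance.
\end{remark}

\section{T-duality and rational curves}\label{sec:Tdual}

\subsection{T-dual pluriclosed manifolds}\label{ssec:Tdual}

Throughout this section, $S^1=\R/\Z$ acts freely on $X$ by holomorphic isometries, with generator $v$ and quotient $p\colon X\to Y$. Set $R=|v|$, and let $A=R^{-2}v^\flat$ be the metric connection, with curvature $F=dA$. The form $\hat F=-i_vH$ is closed and basic, and we can write
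$$
g=g_Y+R^2A^2, \qquad H=H_Y-A\wedge\hat F,
$$
for a metric $g_Y$ and a three-form $H_Y$ on $Y$.

\begin{definition}[cf. \cite{BEM,CaGu}]\label{def:Tdual}
A \emph{T-dual} of $X$ is a principal circle bundle $\hat p\colon\hat X\to Y$, with generator $\hat v$ and a connection $\hat A$ of curvature $\hat F$, endowed with
$$
\hat g=g_Y+R^{-2}\hat A^2, \qquad \hat H=H_Y-\hat A\wedge F, \qquad \hat J=\Psi J\Psi^{-1}.
$$
Here $\Psi\colon TX/S^1\to T\hat X/S^1$ is the isometry $\Psi(y+cv)=y+cR^2\hat v$, for $y$ horizontal.
\end{definition}

A $B$-field singles out one T-dual. Evaluating $\fb$ on the torus which lies over a loop in $Y$ defines a differential character on $1$-cycles. For a suitable orientation of the tori its curvature is $\hat F$, and so it is the holonomy of a unique circle bundle with connection $(\hat X,\hat A)$ \cite{CS}. We call this the \emph{T-dual of $(X,\fb)$}. By construction, for an embedded loop $\gamma\subset Y$,
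\begin{equation}\label{eq:holonomy}
\operatorname{Hol}(\hat A,\gamma)=\pm\fb(p^{-1}\gamma)\in\R/\Z.
\end{equation}

The next result is essentially contained in \cite{CaGu}; see \cite{Cusenza} for the behaviour of canonical vector fields under T-duality.

\begin{lemma}\label{lem:Tdual}
The manifold $(\hat X,\hat g,\hat J)$ is complex and pluriclosed, with $\hat H=-d^c\hat\omega$. If $V$ is an invariant holomorphic vector field on $X$ with $\nabla^+V=0$, then $\hat V=\Psi V$ has the same properties on $\hat X$.
\end{lemma}

\begin{proof}
Endow $TX\oplus T^*X$ with the Dorfman bracket
$$
[u+\xi,u'+\xi']=[u,u']+L_u\xi'-i_{u'}d\xi+i_{u'}i_uH,
$$
and similarly for $\hat X$. By \cite{CaGu}, the map
$$
\psi(y+cv+\xi+c'A)=y+c'\hat v+\xi+c\hat A,
$$
for $y$ horizontal and $\xi$ basic, preserves the pairing and the bracket of invariant sections. It sends $u+u^\flat$ to $\Psi u+(\Psi u)^\flat$. Hence it sends the isotropic bundle
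$$
l=\{u+u^\flat\;|\;u\in T^{1,0}X\}=\{u-i\,\omega(u,\cdot)\;|\;u\in T^{1,0}X\}
$$
to its analogue $\hat l$. Now $l$ is involutive if and only if $J$ is integrable and $(H-i\,d\omega)(u,u',\cdot)=0$ for all $u,u'\in T^{1,0}X$, and the last condition means $H=-d^c\omega$. Involutivity can be tested on invariant sections, and $d\hat H=dH_Y-F\wedge\hat F=0$. This proves the first claim.

For the second, note that
\begin{align*}
[V+V^\flat,u+u^\flat]&=[V,u]+[V,u]^\flat+i_u(L_Vg+i_VH-dV^\flat),\\
2\nabla^+V^\flat&=L_Vg+dV^\flat-i_VH.
\end{align*}
Thus $V$ is parallel and holomorphic if and only if $[V+V^\flat,l]\subset l$. This condition is also preserved by $\psi$.
\end{proof}

The construction is symmetric, so $X$ is a T-dual of $\hat X$. Since $\Psi$ is complex linear and $\Psi v=R^2\hat v$, the manifolds $X$ and $\hat X$ induce the same orientation on $Y$.

\begin{remark}
The mirror in \cite[Theorem 4.18]{AAG} is the T-dual with the conjugate complex structure $-\hat J$. For our purposes this only changes the orientations of the moduli spaces, and we will work with $\hat J$.
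\end{remark}

\subsection{A holomorphic correspondence space}

Let $W=X\times_Y\hat X$, a principal $T^2$-bundle over $Y$ with generators $v,\hat v$ and connection $(A,\hat A)$. The projections from $W$ do not transport holomorphic curves. Our goal is to replace $W$ by a complex manifold which does.

\begin{proposition}\label{prop:corr}
There is a $T^2$-invariant complex structure on $\cX=W\times\R$, and there are holomorphic principal $\C^*$-bundles
$$
X\overset{\pi}{\longleftarrow}\cX\overset{\hat\pi}{\longrightarrow}\hat X,
$$
with structure groups generated by $\hat v$ and $v$, respectively, which extend the projections of $W=W\times\{0\}$. Furthermore:
\begin{enumerate}
\item both bundles have degree zero on every compact holomorphic curve;
\item $\pi^*\omega-\hat\pi^*\hat\omega=(d\beta)^{1,1}$ for a real one-form $\beta$ on $\cX$.
\end{enumerate}
\end{proposition}

\begin{proof}
We omit pull-backs by $\pi$ from the notation, so that $v^\flat=R^2A$. The one-form
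$$
\alpha=\hat A-v^\flat
$$
is a connection on the circle bundle $W\to X$. Its curvature $-(i_vH+dv^\flat)$ is of type $(1,1)$ by Lemma \ref{lem:holfield}. Let $t$ be the coordinate on $\R$ and $D=\ker\alpha\cap\ker dt$. We lift $J$ to $D\cong\pi^*TX$ and set $J\hat v=\partial_t$. This makes $\pi\colon\cX\to X$ a holomorphic $\C^*$-bundle. The vector field $v$ preserves $\alpha$, $t$ and $J$, so it is holomorphic on $\cX$.

The bundle $D$ consists of the vectors $y+cv+cR^2\hat v$. Along $W$, the two projections map this vector to $y+cv$ and $\Psi(y+cv)$. Set $v_D=v+R^2\hat v\in D$. Then
\begin{equation}\label{eq:vD}
v=v_D-R^2\hat v, \qquad Jv=Jv_D-R^2\partial_t.
\end{equation}
Since $R$ is bounded above and away from zero, the flow $\Phi_r$ of $Jv$ is complete and each of its orbits crosses $W$ exactly once. Therefore $v$ and $Jv$ generate a free and proper holomorphic $\C^*$-action, whose quotient is the manifold $\hat X$. Along $W$ we have $T\cX/\langle v,Jv\rangle\cong D$, so the induced complex structure is $\hat J$. This defines $\hat\pi$.

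The Chern classes of the two bundles are represented by $-i_vH$ and $-i_{\hat v}\hat H$. Thus (1) follows from Lemma \ref{lem:holfield}, applied to $X$ and to $\hat X$.

To prove (2), set $\Xi=\pi^*\omega-\hat\pi^*\hat\omega$ and $\kappa=-(\alpha+2v^\flat)$. The form $\hat\pi^*\hat\omega$ is invariant under $\Phi_r$, so \eqref{eq:LJv} gives $L_{Jv}\Xi=(d\kappa)^{1,1}$. Let $s$ be the function on $\cX$ with $s|_W=0$ and $ds(Jv)=1$, and define
$$
\beta_x=\int_{-s(x)}^0(\Phi_r^*\kappa)_x\,dr.
$$
Then $L_{Jv}\beta=\kappa$. As the flow is holomorphic, it preserves $\Xi-(d\beta)^{1,1}$, and it suffices to show that this form vanishes at the points of $W$. At these points $ds=-R^{-2}dt$ and
$$
d\beta=ds\wedge\kappa=R^{-2}dt\wedge(\alpha+2v^\flat).
$$
Take $U=u+c_1\hat v+c_2J\hat v$ with $u\in D$, and put $w=c_1v_D+c_2Jv_D$. By \eqref{eq:vD}, $U$ has the same image as $u$ under $\pi$, and the same image as $u+R^{-2}w$ under $\hat\pi$. Both projections induce the same metric on $D$, and $|w|^2=R^2(c_1^2+c_2^2)$. Hence
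$$
\Xi(U,JU)=|u|^2-|u+R^{-2}w|^2=-R^{-2}\big(c_1^2+c_2^2+2g(u,w)\big).
$$
On the other hand,
$$
(dt\wedge\alpha)(U,JU)=-(c_1^2+c_2^2), \qquad (dt\wedge v^\flat)(U,JU)=-g(u,w).
$$
Thus $\Xi(U,JU)=d\beta(U,JU)$ for all $U$, as required.
\end{proof}

\subsection{Mirror symmetry in genus zero}

For $k\geq1$ and $a\geq0$, let $\cM_{0,k}(X,a)$ be the compact open set of stable maps of area $a$. The circle acts freely on it, because it acts freely on the image of the first marked point. The quotient is the space of stable maps of area $a$ to the fibres of the bundle
\begin{equation}\label{eq:bundleX}
(X\times X)/S^1\longrightarrow Y, \qquad [x',x]\longmapsto p(x),
\end{equation}
with first marked point on the diagonal section. It therefore has a virtual class as in Section \ref{ssec:virtual}, and evaluation maps $\mathrm{ev}_i$ to $Y$.

\begin{definition}
The \emph{equivariant genus zero invariants} of classes $\phi_i\in H^*_{S^1}(X,\Q)=H^*(Y,\Q)$ are
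$$
\langle\phi_1,\dots,\phi_k\rangle^X_a=\int_{[\cM_{0,k}(X,a)/S^1]^\vir}\mathrm{ev}_1^*\phi_1\cup\dots\cup\mathrm{ev}_k^*\phi_k.
$$
The \emph{equivariant quantum product} is defined, as a series in a formal variable $\mathsf{t}$, by
$$
\int_Y(\phi_1*\phi_2)\cup\phi_3=\sum_a\langle\phi_1,\phi_2,\phi_3\rangle^X_a\,\mathsf{t}^a.
$$
We write $QH^*_{S^1}(X)$ for the resulting algebra.
\end{definition}

We can now prove our first main result.

\begin{theorem}\label{th:genus0}
Let $X$ be a compact pluriclosed manifold with a free circle action by holomorphic isometries, and let $\hat X$ be a T-dual. For all $k\geq1$ and $a\geq0$ there is a homeomorphism
$$
\cM_{0,k}(X,a)/S^1\cong\cM_{0,k}(\hat X,a)/S^1
$$
which preserves the virtual classes, and preserves the evaluation maps up to homotopy. Consequently,
$$
\langle\phi_1,\dots,\phi_k\rangle^X_a=\langle\phi_1,\dots,\phi_k\rangle^{\hat X}_a
$$
for all $\phi_i\in H^*(Y,\Q)$, and the identity of $H^*(Y,\Q)$ induces an isomorphism $QH^*_{S^1}(X)\cong QH^*_{S^1}(\hat X)$.
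\end{theorem}

\begin{proof}
By Proposition \ref{prop:corr} (2), the images in $X$ and $\hat X$ of a stable map to $\cX$ have the same area. Let $P$ be the space of genus zero stable maps to $\cX$ with $k$ marked points, for which this area is $a$ and the first marked point lies in $W$, modulo $T^2$. Equivalently, $P$ consists of maps to the fibres of
\begin{equation}\label{eq:bundlecX}
(\cX\times W)/T^2\longrightarrow Y
\end{equation}
with first marked point on the diagonal section. We will show that $\pi$ identifies $P$ with $\cM_{0,k}(X,a)/S^1$, virtual classes included.

Let $f\colon C\to X$ be a stable map of genus zero. By Proposition \ref{prop:corr} (1), the bundle $f^*\cX$ has degree zero on each component of $C$. Since $C$ is a tree of rational curves, the bundle is holomorphically trivial. Hence $f$ has a unique holomorphic lift with a prescribed value at the first marked point. The fibres $\C^*$ contain no compact curves, so a map to $\cX$ is stable if and only if its projection is. Thus $\pi$ induces a bijection $P\to\cM_{0,k}(X,a)/S^1$.

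The same argument applies to the charts. Choose obstruction data $\mathcal{E}$ for \eqref{eq:bundleX}. The Chern connection of $\pi$ with unit circle bundle $W$ gives a $T^2$-invariant complex splitting $T\cX=\pi^*TX\oplus\C\hat v$. For a map $\tilde u$ with projection $u$, let $\tilde{\mathcal{E}}(\tilde u)$ be the horizontal lift of $\mathcal{E}(u)$. The equation $\dbar\tilde u\in\tilde{\mathcal{E}}(\tilde u)$ then says two things: $\dbar u\in\mathcal{E}(u)$, and $\tilde u$ is a holomorphic section of $u^*\cX$ for the pulled-back connection.

For $u$ close to a stable map, $u^*\cX$ still has degree zero on each component, so there is exactly one such section with the prescribed value. The linearized operator for \eqref{eq:bundlecX} is block triangular. One diagonal block is the operator for \eqref{eq:bundleX}. The other is the $\dbar$-operator on functions on $C$ which vanish at the first marked point, and this is a complex linear isomorphism. It follows that $\tilde{\mathcal{E}}$ are obstruction data, and that the lift depends continuously on $u$, also when nodes are smoothed. Therefore $P$ is compact, and $\pi$ identifies the two systems of charts, together with their obstruction bundles, Kuranishi maps and orientations.

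Exchanging $X$ and $\hat X$, we find that $\hat\pi$ identifies $P$ with $\cM_{0,k}(\hat X,a)/S^1$. This uses other obstruction data on $P$, but the same orientation of $Y$. By (V1), the two virtual classes on $P$ coincide. Finally, $p\circ\pi$ and $\hat p\circ\hat\pi$ induce retractions of $\cX/T^2=Y\times\R$ onto $Y\times\{0\}$. These are homotopic, and hence so are the two systems of evaluation maps.
\end{proof}

\section{Elliptic curves and analytic torsion}\label{sec:genus1}

\subsection{Parallel fields and compact leaves}\label{ssec:leaves}

In higher genus a line bundle of degree zero need not be trivial, and curves no longer lift to $\cX$. To understand genus one we use a further piece of structure. In Sections \ref{ssec:leaves} and \ref{ssec:torsion}, the hermitian metric need not be pluriclosed.

\begin{definition}
A \emph{parallel field} on $X$ is a real holomorphic vector field $V$ such that $\nabla^+V=0$ and $|V|=1$.
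\end{definition}

\begin{remark}\label{rem:killing}
A solution of the Killing spinor equations with closed divergence and pure spinor is a pluriclosed metric with a $\nabla^+$-parallel $\mathrm{SU}(n)$-structure \cite[Proposition 4.6]{AAG}. Its Bismut--Ricci form therefore vanishes. A compact pluriclosed manifold with this property is a steady soliton, with a potential $f$ which is unique up to a constant. The vector field dual to $\theta_\omega-df$, where $\theta_\omega$ is the Lee form, is holomorphic and $\nabla^+$-parallel, and it vanishes only if $g$ is K\"ahler \cite{GFJS}, \cite[Lemma 2.4 and Proposition 2.6]{ABLS}. Thus every compact non-K\"ahler solution has a parallel field, invariant under all holomorphic isometries.
\end{remark}

We fix a parallel field $V$.

\begin{lemma}\label{lem:parallel}
The fields $V$ and $JV$ are commuting holomorphic Killing fields. For $U\in\{V,JV\}$, the form $dU^\flat=i_UH$ is of type $(1,1)$, and it is annihilated by $i_V$ and $i_{JV}$.
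\end{lemma}

\begin{proof}
The field $JV$ is also parallel and holomorphic, and $[V,JV]=(L_VJ)V=0$. The equation $\nabla^+U=0$ means that $L_Ug=0$ and $dU^\flat=i_UH$. By Lemma \ref{lem:holfield}, this form is of type $(1,1)$. For $U'\in\{V,JV\}$ we have $i_{U'}dU^\flat=L_{U'}U^\flat-d\,g(U,U')=0$.
\end{proof}

Thus $V$ and $JV$ generate a locally free holomorphic and isometric action of $\C$, whose orbits we call \emph{leaves}. We write $N=TX/\langle V,JV\rangle$ for the normal bundle of the foliation, and identify it with the orthogonal complement of the leaves. The closure of the image of $\C$ in the isometry group is a torus $T$. A leaf is compact exactly when it is a two-dimensional $T$-orbit. In that case it is a flat elliptic curve
$$
E=\C/\Lambda_E=T/K_E,
$$
where $\Lambda_E\subset\C$ and $K_E\subset T$ are the stabilizers.

Let $\cL\subset X/T$ be the compact space of compact leaves, which may be empty. By the slice theorem, a compact leaf $E'$ close to $E$ satisfies $K_{E'}\subset K_E$, with index $\Area(E')/\Area(E)$. Hence the connected components $\cL_j$ of the level sets of the area on $\cL$ are the connected components of its orbit type strata. There are finitely many, and each is a manifold. The groups $\Lambda_E=\Lambda_j$ and $K_E=K_j$ are constant on $\cL_j$. We denote by $a_j$ the area of $\C/\Lambda_j$ and by $\tau_j$ its modulus in the upper half-plane, and we set
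\begin{equation}\label{eq:ej}
e_j=\chi_c(\cL_j), \qquad \fa(X)=\prod_ja_j^{\,e_j},
\end{equation}
where $\chi_c$ is the Euler characteristic with compact supports.

The following Poincar\'e--Hopf section will be used on both sides of the mirror.

\begin{lemma}\label{lem:section}
There is a $T$-invariant section $s$ of $N$ whose zero set is a finite union of compact leaves, with the following properties.
\begin{enumerate}
\item The linearization of $s$ at a zero $E$ is a symmetric invertible endomorphism of $N|_E$. The group $K_E$ acts trivially on its negative eigenspace, whose dimension we denote by $\lambda_E$.
\item For every closed subgroup $K\subset T$,
$$
\sum_{E\subset s^{-1}(0),\;K_E=K}(-1)^{\lambda_E}=\sum_{j\,:\,K_j=K}e_j.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
By a theorem of Mayer \cite{Mayer}, there is an invariant function $h$ on $X$ with finitely many critical orbits, all non-degenerate, such that each stabilizer acts trivially on the negative eigenspace of the Hessian. Then $X$ has the equivariant homotopy type of a complex with one cell $T/K\times D^\lambda$ for each critical orbit with stabilizer $K$ and index $\lambda$. The number $\chi_c(\{x\,|\,T_x=K\}/T)$ is an equivariant homotopy invariant \cite[Section IV.1]{tD}. Hence it equals the sum of $(-1)^\lambda$ over the critical orbits with stabilizer $K$.

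The gradient of $h$ is a section of $N$. For each critical orbit $O$ of dimension greater than two, choose an element of the Lie algebra of $T$ whose vector field is not tangent to the leaves along $O$. Project this field to $N$, and multiply it by an invariant cut-off function equal to one on $O$ and supported away from the other critical orbits. Let $s$ be the sum of $\nabla h$ and these sections. The added terms are orthogonal to $\nabla h$. Therefore $s$ vanishes exactly on the critical orbits which are compact leaves, and near them it equals $\nabla h$.
\end{proof}

\subsection{The count of elliptic curves}

Assume now that $X$ is pluriclosed and carries a $B$-field. By Lemma \ref{lem:parallel} we have $H(V,JV,\cdot)=0$, so $\fb$ takes a constant value $b_j$ on $\cL_j$. We set
$$
\rho_j=b_j+ia_j, \qquad q_j=e^{2\pi i\rho_j},
$$
and we write $\eta(\tau)=e^{\pi i\tau/12}\prod_{m\geq1}(1-e^{2\pi im\tau})$. We start with the constant maps.

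\begin{lemma}\label{lem:chern}
We have $\int_Xc_{n-1}(X)\wedge\omega=\sum_je_ja_j$.
\end{lemma}

\begin{proof}
The bundle $N$ is the quotient of $TX$ by a holomorphically trivial line bundle. Hence $c_{n-1}(X)$ and $c_{n-1}(N)$ differ by a $dd^c$-exact form \cite{BC}, and we may use the latter. Call a form \emph{basic} if it is invariant under $V$ and $JV$ and annihilated by $i_V$ and $i_{JV}$. Basic forms of degree greater than $2n-2$ vanish.

Along the leaves, the Chern connection of $N$ agrees with the Lie derivative, since both are unitary and they have the same $(0,1)$ part. Therefore the Mathai--Quillen Thom form $\Theta$ of this connection \cite{MQ} is basic on the total space of $N$. With $s$ as in Lemma \ref{lem:section}, the forms $\Theta_t=(ts)^*\Theta$ are basic and closed, and $\partial_t\Theta_t=d\psi_t$ for basic forms $\psi_t$ of degree $2n-3$. Moreover, $\Theta_0=c_{n-1}(N)$, while $\Theta_t$ converges to the current $\sum_E(-1)^{\lambda_E}[E]$ as $t\to\infty$.

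Put $\nu=V^\flat\wedge(JV)^\flat$. The form $\omega-\nu$ is basic, so $\Theta_t\wedge\omega=\Theta_t\wedge\nu$. The forms $dV^\flat$ and $d(JV)^\flat$ are basic by Lemma \ref{lem:parallel}, so $\psi_t\wedge d\nu=0$. By Stokes' theorem, $\int_X\Theta_t\wedge\omega$ is independent of $t$. It thus equals $\sum_E(-1)^{\lambda_E}\Area(E)$, and we conclude by Lemma \ref{lem:section} (2).
\end{proof}

\begin{theorem}\label{th:A}
Let $X$ be a compact pluriclosed manifold with a $B$-field and a parallel field. Then $N_\gen(q)=0$ for all $\gen\neq1$. The genus one potential converges absolutely, and
$$
F_1(X)=\sum_je_j\Big(\frac{\pi a_j}{12}-\sum_{m\geq1}\log(1-q_j^m)\Big).
$$
In particular, $\big|e^{-F_1(X)}\big|=\prod_j|\eta(\rho_j)|^{e_j}$.
\end{theorem}

\begin{proof}
We first find the non-constant stable maps $f\colon C\to X$ which are fixed, up to isomorphism, by the flow of $V$. Each irreducible component of the image is invariant, and so it is a compact leaf. Since $C$ is connected, the image is a single leaf $E$. The images of the nodes and the branch points of $f$ form a finite invariant subset of $E$. This set is empty, because the flow acts on $E$ by translations. Hence $C$ is smooth, $f$ is an unramified covering of $E$, and $\gen=1$. By Lemma \ref{lem:vanishing}, the invariants vanish for $\gen\neq1$.

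For a lattice $\Lambda\subset\C$, the fixed set $X^\Lambda$ is a compact complex submanifold. Each $x\in X^\Lambda$ defines a map
$$
f_x\colon\C/\Lambda\to X, \qquad z\mapsto z\cdot x,
$$
whose automorphism group is $\Lambda_E/\Lambda$, where $E$ is the leaf through $x$. These maps form the compact complex orbifold $M_\Lambda=[X^\Lambda/(\C/\Lambda)]$. Every covering of a compact leaf lies in exactly one $M_\Lambda$.

The action of $\C$ identifies $f_x^*N$ with the flat unitary bundle $(\C\times N_x)/\Lambda$. This is a sum of flat line bundles, and the non-trivial ones have no cohomology. Since $f_x$ is an immersion, its deformation and obstruction spaces are
$$
H^0(f_x^*N)=N_x^\Lambda, \qquad H^1(f_x^*N)=N_x^\Lambda\otimes H^1(\C/\Lambda,\cO).
$$
The first is the tangent space of $M_\Lambda$. Near $f_x$, the moduli space embeds in a chart of the same dimension, so it coincides with $M_\Lambda$. Thus $M_\Lambda$ is open and closed in $\cM_{1,0}(X)$, and has virtual dimension zero. Translations act trivially on $H^1(\C/\Lambda,\cO)$, so the obstruction bundle is isomorphic to $TM_\Lambda$. By (V3) and the Gauss--Bonnet theorem for orbifolds \cite{Satake}, each connected component $M$ of $M_\Lambda$ has
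$$
\deg[M]^\vir=\sum_{\cL_j\subset M}\frac{e_j}{[\Lambda_j:\Lambda]}.
$$

The maps of a given weight which lie in no $M_\Lambda$ form a compact open set without fixed points. They contribute zero by Lemma \ref{lem:vanishing}. A covering of degree $d$ of a leaf in $\cL_j$ has weight $q_j^d$, and $\Lambda_j$ has $\sigma(d)=\sum_{m|d}m$ sublattices of index $d$. Therefore
$$
\sum_qN_1(q)\,q=\sum_je_j\sum_{d\geq1}\frac{\sigma(d)}{d}\,q_j^d=-\sum_je_j\sum_{m\geq1}\log(1-q_j^m).
$$
The convergence is absolute, since $|q_j|<1$. Lemma \ref{lem:chern} gives the remaining term.
\end{proof}

\subsection{The analytic torsion}\label{ssec:torsion}

Let $\Delta_{p,q}$ be the operator $\Delta=2(\dbar\dbar^*+\dbar^*\dbar)$ on $(p,q)$-forms. With this normalization, $\Delta$ is the Riemannian Laplacian on a flat torus. Let $\zeta_{p,q}$ be the zeta function of its non-zero eigenvalues. The \emph{BCOV torsion} \cite{BCOV,FLY} is
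$$
\cT(X)=\exp\Big(-\sum_{p,q}(-1)^{p+q}pq\,\zeta'_{p,q}(0)\Big).
$$

\begin{theorem}\label{th:B}
Let $X$ be a compact hermitian manifold with a parallel field. Then, for all $t>0$,
\begin{equation}\label{eq:heat}
\sum_{p,q}(-1)^{p+q}pq\,\Tr e^{-t\Delta_{p,q}}=\sum_je_j\Tr e^{-t\Delta_j},
\end{equation}
where $\Delta_j$ is the Laplacian on functions on the flat torus $\C/\Lambda_j$. Consequently,
$$
\cT(X)=\prod_j\big(a_j\,\Im\tau_j\,|\eta(\tau_j)|^4\big)^{e_j}.
$$
\end{theorem}

\begin{proof}
We first split off the direction of the leaves. Let $Z=(V-iJV)/\sqrt2$, and let $\bar\theta=Z^\flat$, a $(0,1)$-form of unit length. The operators $\varepsilon=\bar\theta\wedge$ and $\iota=i_{\bar Z}$ are adjoint to each other, and $\{\varepsilon,\iota\}=1$. Put $L=L_{\bar Z}$. By Lemma \ref{lem:parallel}, $L^*=-L_Z$, and both $L$ and $L^*$ commute with $\dbar$, $\dbar^*$, $\varepsilon$ and $\iota$. Moreover,
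$$
\{\dbar,\iota\}=L, \qquad \{\dbar,\varepsilon\}=0.
$$
The first identity is the part of Cartan's formula which preserves the bidegree, and the second holds because $d\bar\theta$ is of type $(1,1)$. It follows that $\delta=\dbar-\varepsilon L$ satisfies $\delta^2=0$, and that $\delta$ and $\delta^*$ anticommute with both $\varepsilon$ and $\iota$. Hence
\begin{equation}\label{eq:split}
\Delta=2(\delta+\delta^*)^2-L_V^2-L_{JV}^2.
\end{equation}
In particular, $\Delta$ commutes with $\varepsilon$ and $\iota$. Let $\Omega_0^{p,q}$ be the kernel of $\iota$ on $(p,q)$-forms. Since $\Omega^{p,q}=\Omega_0^{p,q}\oplus\varepsilon\,\Omega_0^{p,q-1}$, we obtain
$$
\sum_q(-1)^qq\,\Tr e^{-t\Delta_{p,q}}=-\sum_q(-1)^q\Tr\big(e^{-t\Delta}\,\big|\,\Omega_0^{p,q}\big).
$$

We now decompose under the characters $\mu$ of $T$. On the isotypic component of $\mu$, the operator $-L_V^2-L_{JV}^2$ is a scalar, which we denote by $\|\mu\|^2$. The operator $\delta+\delta^*$ preserves $\Omega_0^{p,*}$. On covectors conormal to the leaves, its symbol is the Dolbeault symbol of $N$ twisted by
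$$
\Lambda^{p,0}T^*X\cong\Lambda^{p,0}N^*\oplus\Lambda^{p-1,0}N^*.
$$
It is therefore transversally elliptic in the sense of Atiyah \cite{Atiyah}. Let $I_p(\mu)$ be the multiplicity of $\mu$ in the index of the Dolbeault symbol of $N$ twisted by $\Lambda^{p,0}N^*$. By \eqref{eq:split} and the McKean--Singer argument, the supertrace of $e^{-t\Delta}$ on the $\mu$-component of $\Omega_0^{p,*}$ is $e^{-t\|\mu\|^2}(I_p(\mu)+I_{p-1}(\mu))$. Using
$$
\sum_p(-1)^pp\,(I_p+I_{p-1})=-\sum_p(-1)^pI_p,
$$
we find that the left-hand side of \eqref{eq:heat} equals
\begin{equation}\label{eq:summu}
\sum_\mu\chi(\mu)\,e^{-t\|\mu\|^2}, \qquad \text{where } \chi(\mu)=\sum_p(-1)^pI_p(\mu).
\end{equation}

It remains to compute $\chi(\mu)$. This is the multiplicity of $\mu$ in the index of the Dolbeault symbol on $\Lambda^*N^*\otimes\C$, graded by the total degree. Replacing $\xi^{0,1}$ by $\xi^{0,1}+r\xi^{1,0}$, for $0\leq r\leq1$, deforms it into the de Rham symbol $i\,c(\xi)$, where $c(\xi)=\xi\wedge-i_\xi$. With $s$ as in Lemma \ref{lem:section}, we deform it further into
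$$
i\,c(\xi)+\hat c(s), \qquad \hat c(s)=s^\flat\wedge+i_s.
$$
The square of this symbol is $|\xi|^2+|s|^2$. By homotopy invariance and excision \cite[Lectures 2 and 3]{Atiyah}, the index is a sum of contributions from tubular neighbourhoods $T\times_{K_E}N_x$ of the zeros $E=T\cdot x$ of $s$.

By the induction theorem \cite[Theorem 4.1]{Atiyah}, the contribution of $E$ is induced from the $K_E$-index of the symbol $i\,c(\xi)+\hat c(Qy)$ on the vector space $N_x$, where $Q$ is the linearization of $s$. This is the symbol of the harmonic oscillator $d+d^*+\hat c(Qy)$. Its kernel is spanned by a Gaussian times the volume form of the negative eigenspace of $Q$. This form has degree $\lambda_E$, and it is $K_E$-invariant by Lemma \ref{lem:section} (1). So $E$ contributes $(-1)^{\lambda_E}$ if $\mu$ is trivial on $K_E$, and zero otherwise. By Lemma \ref{lem:section} (2),
$$
\chi(\mu)=\sum_{j\,:\,\mu|_{K_j}=1}e_j.
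$$
The characters which are trivial on $K_j$ are the characters of $\C/\Lambda_j$, and the numbers $\|\mu\|^2$ are the corresponding eigenvalues of $\Delta_j$. Substituting in \eqref{eq:summu} proves \eqref{eq:heat}.

Taking Mellin transforms, we obtain $\cT(X)=\prod_j(\det{}'\Delta_j)^{e_j}$. Finally, Kronecker's limit formula gives $\det{}'\Delta_j=a_j\Im\tau_j\,|\eta(\tau_j)|^4$ (cf. \cite{RS}).
\end{proof}

\begin{remark}
Theorem \ref{th:B} also computes the BCOV torsion of every compact Vaisman manifold, since the Lee field is holomorphic and Bismut-parallel \cite{AV}.
\end{remark}

\subsection{Mirror symmetry in genus one}

Theorem \ref{th:A} involves the weights of the compact leaves, and Theorem \ref{th:B} involves their moduli. Our second main result follows because T-duality exchanges the two.

\begin{theorem}\label{th:genus1}
Let $X$ be a compact pluriclosed manifold with a $B$-field $\fb$, a parallel field $V$, and a free circle action by holomorphic isometries preserving $V$. Let $\hat X$ be the T-dual of $(X,\fb)$, with its parallel field $\hat V=\Psi V$. Then
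$$
\fa(X)\,\big|e^{-F_1(X)}\big|^4=\frac{\cT(\hat X)}{\fa(\hat X)}.
$$
In particular, this holds for every compact non-K\"ahler solution of the Killing spinor equations as in Remark \ref{rem:killing}, any $B$-field, and any free circle action by holomorphic isometries.
\end{theorem}

\begin{proof}
The field $\hat V$ is a parallel field by Lemma \ref{lem:Tdual}. Define
$$
\varphi(\tau)=\Im\tau\,|\eta(\tau)|^4.
$$
This function is invariant under $\mathrm{SL}(2,\Z)$ and under $\tau\mapsto-\bar\tau$, so it is an invariant of unoriented conformal tori. By Theorems \ref{th:A} and \ref{th:B}, we must show that
\begin{equation}\label{eq:goal}
\prod_j\varphi(\rho_j)^{e_j}=\prod_k\varphi(\hat\tau_k)^{\hat e_k},
\end{equation}
where $k$ runs over the strata of the space $\hat\cL$ of compact leaves of $\hat X$.

The circle commutes with $T$, and so it acts on each stratum $\cL_j$. The complement of the fixed set is a finite union of orbit type strata fibred by circles, and hence $e_j=\chi_c(\cL_j^{S^1})$. The same holds for $\hat X$. It therefore suffices to compare the circle-invariant compact leaves.

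The map $\Psi$ covers the identity of $TY$. Thus the actions of $\C$ on $X$ and $\hat X$ descend to the same action on $Y$. An invariant compact leaf projects to an orbit in $Y$ which is a circle. Conversely, the preimage of such an orbit $\gamma$ is a compact connected invariant surface, and hence a leaf. We obtain a homeomorphism
\begin{equation}\label{eq:leafcorr}
\cL^{S^1}\cong\hat\cL^{S^1}, \qquad E=p^{-1}\gamma\longleftrightarrow\hat E=\hat p^{-1}\gamma.
\end{equation}

The function $R$ is constant on $\gamma$, because $V$ and $JV$ preserve $g$ and $v$. If $\gamma$ has length $\mathsf{L}$, then
$$
\Area(E)=R\mathsf{L}, \qquad \Area(\hat E)=\mathsf{L}/R.
$$
The flat torus $\hat E$ is a bundle of circles of length $1/R$ over $\gamma$, with holonomy given by \eqref{eq:holonomy}. Up to orientation, it is the quotient of $\C$ by the lattice
$$
R^{-1}\big(\Z+(\pm\fb(E)+iR\mathsf{L})\,\Z\big).
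$$
If $E\in\cL_j$ and $\hat E\in\hat\cL_k$, we conclude that
\begin{equation}\label{eq:mirrormap}
\varphi(\hat\tau_k)=\varphi(\pm b_j+ia_j)=\varphi(\rho_j).
\end{equation}

Finally, we compare the multiplicities. The function $R^2=\Area(E)/\Area(\hat E)$ on $\cL^{S^1}$ is continuous and takes finitely many values, so it is locally constant. Hence \eqref{eq:leafcorr} matches the connected components of the level sets of the area on the two sides. These are the connected components of the sets $\cL_j^{S^1}$ and $\hat\cL_k^{S^1}$. Each of them contributes its Euler characteristic to one exponent $e_j$ and to one exponent $\hat e_k$. Thus \eqref{eq:goal} follows from \eqref{eq:mirrormap}.
\end{proof}

In a sigma model, the torsion and the genus one potential are the perturbative and instanton parts of a single one-loop amplitude \cite{BCOV}. Applying the theorem in both directions shows that this amplitude is a mirror invariant.

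\begin{corollary}
In the situation of Theorem \ref{th:genus1}, assume that $X$ is the T-dual of $(\hat X,\hat\fb)$ for a $B$-field $\hat\fb$ on $\hat X$. Then
$$
\cT(X)\,\big|e^{-F_1(X)}\big|^4=\cT(\hat X)\,\big|e^{-F_1(\hat X)}\big|^4.
$$
\end{corollary}

\begin{proof}
Both sides are equal to $\fa(X)\,\fa(\hat X)\,\big|e^{-F_1(X)-F_1(\hat X)}\big|^4$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Homogeneous Hopf surfaces}\label{ssec:Hopf}

Consider the solutions of \cite[Section 4.2]{AAG} on $X=S^3\times S^1$. In a left-invariant coframe with $dv^1=v^{23}$, $dv^2=v^{31}$, $dv^3=v^{12}$ and $dv^4=0$, they are given by
$$
g=\ell\big((v^1)^2+(v^2)^2+(v^3)^2+x^2(v^4)^2\big), \qquad H=\ell\,v^{123}, \qquad Jv_4=xv_1,
$$
with $Jv_2=v_3$ and $\ell,x>0$. We let $v_4$ have period one, and take $V=v_4/|v_4|$. The flux is integral when $k=16\pi^2\ell$ is an integer. Put $t=x/4\pi$.

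The leaves are the products of the Hopf circles with $S^1$. They are rectangular tori with sides $\sqrt k$ and $t\sqrt k$, parametrized by $\cL=\PP^1$. Each leaf bounds a solid torus $D^2\times S^1$ on which $H$ vanishes, so $b=0$. Hence $e=2$, $\tau=it$ and $\rho=ikt$, and
$$
N_1\big(e^{-2\pi ktd}\big)=\frac{2\sigma(d)}{d}, \qquad F_1(X)=-2\log\eta(ikt), \qquad \frac{\cT(X)}{\fa(X)}=\big(t\,\eta(it)^4\big)^2.
$$
The T-dual along $v_4$ has $\hat x=1/\ell x$, that is, $\hat t=1/kt$. Theorem \ref{th:genus1} becomes the transformation law of $\eta$ under $\tau\mapsto-1/\tau$.

In this example the enumerative identity also determines the mirror. The logarithmic derivative of $t\,\eta(it)^4$ is $1/t-\pi E_2(it)/3$, where $E_2$ is the Eisenstein series. It vanishes at $t=1$ and is strictly decreasing. Therefore, a member of the family with parameter $t'$ satisfies \eqref{eq:introBCOV} with $X$ if and only if $t'=(kt)^{\pm1}$.

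\subsection{Mirror threefolds with different topology}

Let $X=S^3\times S^3$, with a product of round metrics and the compatible Calabi--Eckmann complex structure. Choose the radii so that $H$ has periods $k_1,k_2\in\Z_{>0}$ on the two factors. The leaves are the products of two Hopf circles, of lengths $\sqrt{k_1}$ and $\sqrt{k_2}$. Thus $\cL=\PP^1\times\PP^1$, $e=4$ and $\rho=i\sqrt{k_1k_2}$. All moduli spaces of unmarked curves have virtual dimension zero, and by Theorem \ref{th:A} their contributions in all genera are recorded by
$$
F_1(X)=-4\log\eta\big(i\sqrt{k_1k_2}\big).
$$
The T-dual along the first Hopf circle is $\hat X=L(k_1,1)\times S^3$, where $L(k_1,1)$ is a lens space. It has fundamental group $\Z/k_1$, and its leaves have modulus $i\sqrt{k_1k_2}$, as predicted.

These manifolds contain no rational curves. To obtain some, pull back $X\to\PP^1\times\PP^1$ to the blow-up of a point of the base. Add to the pull-back of $\omega$ a small closed real $(1,1)$-form from the blow-up which is positive on the exceptional curve. The result is a pluriclosed threefold $X'$, whose flux and T-dual are the pull-backs of $H$ and $\hat X$. The lifts of the exceptional curve are unobstructed, and they sweep out a submanifold $S^1\times\PP^1$ of $X'/S^1$. Let $\phi$ be its Poincar\'e dual, and let $\phi'$ be the push-forward of a generator of $H^1(S^1\times\PP^1,\Z)$. Then $\langle\phi,\phi,\phi'\rangle_a=\pm1$ for $a$ the area of these lifts. So the quantum products identified by Theorem \ref{th:genus0} differ from the cup product.

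\subsection{Multiple leaves}

Let $\Gamma\subset\mathrm{SU}(2)$ be the binary icosahedral group, and let $X=(\Gamma\backslash S^3)\times S^1$ with the geometry induced from Section \ref{ssec:Hopf}. Assume that $H$ is integral on $X$, and take the $B$-field pulled back from the first factor. The space $\cL$ is a sphere with three marked points, over which the leaves have multiplicities $2$, $3$ and $5$. The open stratum has $e=-1$, and each marked point has $e=1$. If the generic leaf has area $a$, then
$$
e^{-F_1(X)}=\frac{\eta(ia/2)\,\eta(ia/3)\,\eta(ia/5)}{\eta(ia)}.
$$
By Theorem \ref{th:genus1}, this eta quotient computes the BCOV torsion of the T-dual of $X$ along the second factor.

\begin{thebibliography}{99}

\bibitem{AJE} G. Ab\'anades-Joglar and D. Eriksson, \emph{Genus one mirror symmetry and surfaces with trivial first Chern class}, arXiv:2611.34594.

\bibitem{AAG} L. \'Alvarez-C\'onsul, A. De Arriba de La Hera and M. Garcia-Fernandez, \emph{(0,2) mirror symmetry on homogeneous Hopf surfaces}, Int. Math. Res. Not. (2024), arXiv:2012.01851.

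\bibitem{AV} A. Andrada and R. Villacampa, \emph{Bismut connection on Vaisman manifolds}, arXiv:2203.11291.

\bibitem{AIS} C. Angelantonj, D. Isra\"el and M. Sarkis, \emph{Threshold corrections in heterotic flux compactifications}, arXiv:1611.09442.

\bibitem{ABLS} V. Apostolov, G. Barbaro, K.-H. Lee and J. Streets, \emph{Rigidity results for non-K\"ahler Calabi--Yau geometries on threefolds}, arXiv:2408.09648.

\bibitem{AC} V. Apostolov and D. Calderbank, \emph{The CR geometry of weighted extremal K\"ahler and Sasaki metrics}, Math. Ann. \textbf{379} (2021) 1047--1088.

\bibitem{Atiyah} M. F. Atiyah, \emph{Elliptic operators and compact groups}, Lecture Notes in Math. \textbf{401}, Springer, 1974.

\bibitem{BCOV} M. Bershadsky, S. Cecotti, H. Ooguri and C. Vafa, \emph{Holomorphic anomalies in topological field theories}, Nucl. Phys. B \textbf{405} (1993) 279--304; \emph{Kodaira--Spencer theory of gravity and exact results for quantum string amplitudes}, Comm. Math. Phys. \textbf{165} (1994) 311--427.

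\bibitem{BC} R. Bott and S. S. Chern, \emph{Hermitian vector bundles and the equidistribution of the zeroes of their holomorphic sections}, Acta Math. \textbf{114} (1965) 71--112.

\bibitem{BEM} P. Bouwknegt, J. Evslin and V. Mathai, \emph{T-duality: topology change from $H$-flux}, Comm. Math. Phys. \textbf{249} (2004) 383--415.

\bibitem{COGP} P. Candelas, X. De la Ossa, P. Green and L. Parkes, \emph{A pair of Calabi--Yau manifolds as an exactly soluble superconformal theory}, Nucl. Phys. B \textbf{359} (1991) 21--74.

\bibitem{CaGu} G. Cavalcanti and M. Gualtieri, \emph{Generalized complex geometry and T-duality}, in: A celebration of the mathematical legacy of Raoul Bott, Amer. Math. Soc., 2010, pp. 341--366.

\bibitem{CS} J. Cheeger and J. Simons, \emph{Differential characters and geometric invariants}, Lecture Notes in Math. \textbf{1167}, Springer, 1985, pp. 50--80.

\bibitem{Cusenza} A. Cusenza, \emph{T-duality and the canonical symmetries of string backgrounds}, arXiv:2612.04214.

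\bibitem{tD} T. tom Dieck, \emph{Transformation groups}, de Gruyter, 1987.

\bibitem{Dij} R. Dijkgraaf, \emph{Mirror symmetry and elliptic curves}, in: The moduli space of curves, Progr. Math. \textbf{129}, Birkh\"auser, 1995, pp. 149--163.

\bibitem{DKL} L. Dixon, V. Kaplunovsky and J. Louis, \emph{Moduli dependence of string loop corrections to gauge coupling constants}, Nucl. Phys. B \textbf{355} (1991) 649--688.

\bibitem{DT} G. Dloussky and A. Teleman, \emph{Infinite bubbling in non-K\"ahlerian geometry}, Math. Ann. \textbf{353} (2012) 1283--1314.

\bibitem{EFM} D. Eriksson, G. Freixas i Montplet and C. Mourougane, \emph{On genus one mirror symmetry in higher dimensions and the BCOV conjectures}, Forum Math. Pi \textbf{10} (2022) e19.

\bibitem{FLY} H. Fang, Z. Lu and K.-I. Yoshikawa, \emph{Analytic torsion for Calabi--Yau threefolds}, J. Differential Geom. \textbf{80} (2008) 175--259.

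\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Kuranishi structures and virtual fundamental chains}, Springer, 2020.

\bibitem{FOOOc} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Construction of Kuranishi structures on the moduli spaces of pseudo holomorphic disks: I, II}, arXiv:1710.01459, arXiv:1808.06106.

\bibitem{FO} K. Fukaya and K. Ono, \emph{Arnold conjecture and Gromov--Witten invariant}, Topology \textbf{38} (1999) 933--1048.

\bibitem{GFJS} M. Garcia-Fernandez, J. Jordan and J. Streets, \emph{Non-K\"ahler Calabi--Yau geometry and pluriclosed flow}, J. Math. Pures Appl. \textbf{177} (2023) 329--367.

\bibitem{Hummel} C. Hummel, \emph{Gromov's compactness theorem for pseudo-holomorphic curves}, Progr. Math. \textbf{151}, Birkh\"auser, 1997.

\bibitem{IP} E.-N. Ionel and T. H. Parker, \emph{Gromov invariants and symplectic maps}, Math. Ann. \textbf{314} (1999) 127--158.

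\bibitem{Iva} S. Ivashkovich, \emph{Extension properties of meromorphic mappings with values in non-K\"ahler complex manifolds}, Ann. of Math. \textbf{160} (2004) 795--837.

\bibitem{MQ} V. Mathai and D. Quillen, \emph{Superconnections, Thom classes, and equivariant differential forms}, Topology \textbf{25} (1986) 85--110.

\bibitem{Mayer} K. H. Mayer, \emph{$G$-invariante Morsefunktionen}, Manuscripta Math. \textbf{63} (1989) 99--114.

\bibitem{Pardon} J. Pardon, \emph{An algebraic approach to virtual fundamental cycles on moduli spaces of pseudo-holomorphic curves}, Geom. Topol. \textbf{20} (2016) 779--1034.

\bibitem{RS} D. B. Ray and I. M. Singer, \emph{Analytic torsion for complex manifolds}, Ann. of Math. \textbf{98} (1973) 154--177.

\bibitem{RV} M. Ro\v cek and E. Verlinde, \emph{Duality, quotients, and currents}, Nucl. Phys. B \textbf{373} (1992) 630--646.

\bibitem{Satake} I. Satake, \emph{The Gauss--Bonnet theorem for $V$-manifolds}, J. Math. Soc. Japan \textbf{9} (1957) 464--492.

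\bibitem{Sav1} Y. Savelyev, \emph{Gromov--Witten theory of a locally conformally symplectic manifold}, arXiv:1609.08991.

\bibitem{Sav2} Y. Savelyev, \emph{Elliptic curves in lcs manifolds and metric invariants}, arXiv:2309.09848.

\bibitem{Ver} M. Verbitsky, \emph{Rational curves and special metrics on twistor spaces}, Geom. Topol. \textbf{18} (2014) 897--909.

\bibitem{Ward} A. Ward, \emph{Homological mirror symmetry for elliptic Hopf surfaces}, arXiv:2101.11546.

\bibitem{Zinger} A. Zinger, \emph{The reduced genus 1 Gromov--Witten invariants of Calabi--Yau hypersurfaces}, J. Amer. Math. Soc. \textbf{22} (2009) 691--737.

\end{thebibliography}

\end{document}
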